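\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcF}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Optimal extinction for stochastic sign fast diffusion]{Optimal finite time extinction for stochastic sign fast diffusion, and its failure for fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the sign fast diffusion equation with linear multiplicative noise, in any dimension and for arbitrary Lipschitz, possibly infinite dimensional, noise coefficients. A nonnegative solution becomes extinct almost surely if the Green potential of its initial condition is bounded, and almost surely does not otherwise. In the first case the extinction time has tails bounded by $e^{-c(\log t)^2}$, and this rate is optimal. For the fast diffusion equation with exponent $m\in(0,1)$, almost sure extinction holds if the noise vanishes nowhere or if $m>1-2/d$. It is false in general: for every $m\in(0,1)$, in high dimension, a finite dimensional $C^2$ noise can keep the solution alive forever.
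\end{abstract}

\maketitle

\section{Introduction}

Systems exhibiting self-organized criticality return to a critical state by themselves after being disturbed. In the continuum limit \cite{BI92} of the Bak--Tang--Wiesenfeld (BTW) sandpile \cite{BTW88}, the excess of the height over its critical value solves $\partial_tX\in\Delta\sgn(X)$, and the return to criticality is the extinction of $X$ in finite time. This paper determines when extinction persists under random forcing, and how long it takes.

Let $\mcO\subseteq\R^d$, $d\ge1$, be a bounded smooth domain, and let $\beta=(\beta^k)_{k\ge1}$ be independent Brownian motions. We study
\begin{equation}\label{eq:main}
\begin{aligned}
dX_t&\in\Delta\phi(X_t)\,dt+\sum_kf_kX_t\,d\beta^k_t&&\text{in }\mcO,\\
0&\in\phi(X_t)&&\text{on }\partial\mcO,
\end{aligned}
\end{equation}
with $X_0=x_0$, $\phi(r)=|r|^m\sgn(r)$ and $m\in[0,1)$. The case $m=0$, where $\sgn(0)=[-1,1]$, is the BTW model. The case $m>0$ is the fast diffusion equation. Our only standing assumption is that
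\[
f=(f_k)_{k\ge1}:\overline\mcO\to\ell^2\quad\text{is Lipschitz continuous.}
\]
We write $G=(-\Delta)^{-1}$ for the Dirichlet Green operator, and
\[
M_t(\xi)=\exp\Big(f(\xi)\cdot\beta_t-\tfrac t2|f(\xi)|^2\Big),\qquad\tau_0=\inf\{t\ge0:X_t=0\}.
\]

\subsection{Overview of known results}

Without noise, extinction for $m=0$ goes back to \cite{DD79}. Briani, Chambolle, Novaga and Orlandi \cite{BCNO11} reduced this flow to an obstacle problem (see also \cite{BF12} for $d=1$). Their representation shows that the extinction time is $\|Gx_0\|_\infty$.

With noise, Barbu, Da Prato and R\"ockner \cite{BDPR09a,BDPR09b,BDPR12} obtained extinction with positive probability for small data, under restrictions linking $m$ and $d$. Asymptotic extinction for the BTW model was shown in \cite{BR12}. R\"ockner and Wang \cite{RW13} proved almost sure extinction for the less degenerate Zhang model.

The closest earlier result is due to Gess \cite{G15}. For $m=0$, $f\in C^2(\overline\mcO;\R^N)$ and $x_0\in L^p(\mcO)$ with $p>\frac d2\vee1$, he proved $\P[\tau_0<\infty]=1$ under the hypothesis
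\begin{equation}\tag{H}
\limsup_{t\to\infty}\int_\mcO M_t^q\,d\xi<\infty\quad\text{a.s., for all }q\ge1.
\end{equation}
This holds if $|\{0<|f|\le\ve\}|$ decays polynomially in $\ve$. No tail estimate for $\tau_0$ is given in \cite{G15}, and the extension to $m>0$ is left open.

More recently, almost sure extinction and bounds on $\E\tau_0$ were obtained in \cite{FHL25,HLL24} for variational equations with coercivity exponent in $(1,2)$ and suitably structured noise. For \eqref{eq:main} that framework requires $m>0$ and $m>\frac{d-2}{d+2}$, so it does not contain the BTW model.

\subsection{Main results and outline of the proofs}

Our first theorem removes (H), allows infinitely many Brownian motions, identifies the exact class of nonnegative initial conditions, and bounds the tail of $\tau_0$.

\begin{thm}[Finite time extinction]\label{thm:main}
Let $m=0$ and $x_0\in H^{-1}$.
\begin{enumerate}
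\item[(i)] Suppose that $-\bar x\le x_0\le\bar x$ for some nonnegative $\bar x\in H^{-1}$ with $a:=\|G\bar x\|_\infty<\infty$. Then $\P[\tau_0<\infty]=1$. Moreover, for each $\theta>1$ there are $c,C>0$, depending only on $\theta,\mcO,f$, such that
\[
\P[\tau_0>t]\le e^{-c(\log t)^2}\qquad\text{for all }t\ge C(1+a)^\theta.
\]
In particular, all moments of $\tau_0$ are finite.
\item[(ii)] If $x_0\ge0$ and $Gx_0\notin L^\infty(\mcO)$, then $\P[\tau_0<\infty]=0$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (i) covers the spaces $L^p$, $p>\frac d2\vee1$, and also singular data such as the surface measure of a compact smooth hypersurface in $\mcO$. By (ii), it does not extend to $L^{d/2}$ when $d\ge3$: take $x_0=|\xi|^{-2}|\log|\xi||^{-1}$ near $0\in\mcO$.

Hypothesis (H) is a real restriction. Take $N=1$ and $f=\exp(-|\xi|^{-2})$. By the law of the iterated logarithm, there are arbitrarily large $t$ at which $M_t\ge(\log t)^{1/2}$ on the set $\{\beta_t/2t\le f\le\beta_t/t\}$. This set has measure of order $(\log t)^{-1-d/2}$, so (H) fails for $q>d+2$.
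\end{rem}

The tail bound cannot be improved, even for one Brownian motion and a polynomial coefficient.

\begin{thm}[Optimality of the tail]\label{thm:lower}
Let $m=0$, let $\mcO$ be the unit ball, and let $x_0\equiv1$, $f_1(\xi)=|\xi|^2$ and $f_k=0$ for $k\ge2$. Then $\P[\tau_0>t]\ge e^{-C(\log t)^2}$ for all $t\ge2$.
\end{thm}

For $m>0$ the deterministic equation still has finite time extinction, so one might expect the same with noise. This is true in two broad cases, but false in general.

\begin{thm}[Fast diffusion]\label{thm:FDE}
Let $m\in(0,1)$.
\begin{enumerate}
\item[(i)] If $f$ has no zero in $\overline\mcO$, or if $m>1-\frac2d$, then $\P[\tau_0<\infty]=1$ for all $x_0\in L^\infty(\mcO)$.
\item[(ii)] For each integer $l\ge2$ there is $N=N(m,l)$ with the following property. For every $d\ge N+2$, every $\mcO\subseteq\R^d$ and every $\ve>0$ there is $f\in C^l_c(\mcO;\R^N)$ such that the solution with $x_0\equiv1$ satisfies $\P[\tau_0=\infty]\ge1-\ve$.
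\end{enumerate}
\end{thm}

The noise in (ii) can be chosen to satisfy (H) (Remark \ref{rem:H}). Thus the theorem of \cite{G15} does not extend to any $m\in(0,1)$. Our $N$ is very large, and we do not determine the least dimension in which extinction can fail.

\subsubsection{Outline of the proofs}

As in \cite{BDPR09a,G15}, we divide by the exponential of the noise. Formally, $Y=X/M$ solves $\partial_tY=M^{-1}\Delta\eta$ with $\eta\in\sgn(Y)$. For $x_0\ge0$ the support of $Y$ shrinks, as in the deterministic flow \cite{BCNO11}, and $\eta=1$ on the support. Integrating in time shows that a point $\xi$ which is still in the support at time $2T$ satisfies
\[
T\le G\Big(x_0\max_{[T,2T]}M\Big)(\xi).
\]
This event has probability $O(T^{-1}\log T)$. Survival up to time $t$ forces it on about $\log t$ time scales. Hypercontractivity lets us multiply the probabilities, up to a fixed power, and the product is small enough for a union bound over $\xi$.

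For $m>0$, mass spreads to new places. We place copies of the noise on a tree of shrinking cells. At each step one of $N$ Brownian motions is likely to amplify the mass in its own cell, and that mass then feeds the next generation.

\subsection{Notation}

We write $\|\cdot\|_p$ for the $L^p(\mcO)$ norm and $(\cdot,\cdot)$ for the $L^2(\mcO)$ product. The dual $H^{-1}$ of $H^1_0(\mcO)$ has the norm $\|x\|_{-1}=\|\nabla Gx\|_2$, and inequalities in $H^{-1}$ are meant in the sense of distributions. The completed filtration of $\beta$ is $(\mcF_t)$. Unnumbered constants $c,C>0$ may change from line to line. We use the jointly continuous version of $M$, which exists by Kolmogorov's criterion. Note that
\begin{equation}\label{eq:moment}
\E(M_t/M_s)^p=e^{p(p-1)|f|^2(t-s)/2}\qquad(s\le t).
\end{equation}

\subsection{Overview of the contents}

Section \ref{sec:ex} constructs the solution by a splitting scheme, and all later estimates are made on this scheme. Section \ref{sec:tr} gives the rigorous form of the transformation. Theorems \ref{thm:main}, \ref{thm:lower} and \ref{thm:FDE} are proved in Sections \ref{sec:FTE}, \ref{sec:low} and \ref{sec:FDE}. The appendix contains two Gaussian estimates.

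\section{Existence of solutions}\label{sec:ex}

Well-posedness of equations of type \eqref{eq:main} is known \cite{BDPR09a,GR15}, and splitting methods for linear multiplicative noise appear in \cite{BR16}. We include a short proof of convergence for the particular scheme we need.

Since $f_kx=-\operatorname{div}(f_k\nabla Gx)+\nabla f_k\cdot\nabla Gx$, we have
\begin{equation}\label{eq:HS}
\sum_k\|f_kx\|_{-1}^2\le C\|x\|_{-1}^2.
\end{equation}

\begin{defn}\label{def:sol}
Let $x_0\in L^2(\mcO)$. A continuous adapted process $X$ in $H^{-1}$ solves \eqref{eq:main} if, for every $T$, we have $X\in L^2([0,T]\times\Omega\times\mcO)$ and there is a progressively measurable $\eta\in L^2([0,T]\times\Omega;H^1_0)$ with $\eta\in\phi(X)$ a.e. and
\[
X_t=x_0+\int_0^t\Delta\eta_s\,ds+\sum_k\int_0^tf_kX_s\,d\beta^k_s.
\]
\end{defn}

It\^o's formula, monotonicity, \eqref{eq:HS} and the Burkholder--Davis--Gundy inequality give
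\[
\E\sup_{t\le T}\|X_t-X'_t\|^2_{-1}\le C_T\|x_0-x_0'\|_{-1}^2
\]
for any two solutions. Hence solutions are unique. In the setting of \cite{G15} they satisfy the definition used there, and so agree with the solutions considered there. For $x_0\in H^{-1}$ we define $X$ by continuous extension.

It\^o's formula also shows that $e^{-Ct}\|X_t\|_{-1}^2$ is a continuous supermartingale, and this passes to the extension. Therefore zero is absorbing, and
\begin{equation}\label{eq:abs}
\{\tau_0>t\}=\{X_t\ne0\}\quad\text{a.s.}
\end{equation}

We use the following result of Brezis and Strauss \cite{BS73}, combined with elliptic regularity. For $h>0$ and $y\in L^2(\mcO)$ there is a unique pair $x=:J_hy\in L^2(\mcO)$, $\eta\in H^2\cap H_0^1$ with
\begin{equation}\label{eq:res}
x-h\Delta\eta=y,\qquad\eta\in\phi(x)\ \text{a.e.}
\end{equation}
The map $J_h$ is odd, order preserving and an $L^1$ contraction, and $\|J_hy\|_p\le\|y\|_p$ for $1\le p\le\infty$. If $y$ is bounded, then $\eta\in W^{2,p}(\mcO)$ for all $p<\infty$, and so $\eta\in C^1(\overline\mcO)$.

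From now on $h\in\{1,\frac12,\frac14,\dots\}$, and the times $t_i=ih$ are called grid times. Define $X^h_0=x_0$ and
\[
X^h_t=X^h_{t_i}M_t/M_{t_i}\quad\text{for }t_i\le t<t_{i+1},\qquad X^h_{t_{i+1}}=J_hX^h_{t_{i+1}-}.
\]
Let $\eta_i$ be the function in \eqref{eq:res} at time $t_i$. Then
\begin{equation}\label{eq:scheme}
X^h_t=x_0+\sum_{0<t_i\le t}h\Delta\eta_i+\sum_k\int_0^tf_kX^h_s\,d\beta^k_s.
\end{equation}

\begin{prop}\label{prop:conv}
For $x_0\in L^2(\mcO)$ there is a solution $X$, and
\[
\sup_{t\le T}\E\|X^h_t-X_t\|^2_{-1}\le C(T,x_0)h.
\]
In particular, almost surely $X^h_t\to X_t$ in $H^{-1}$ for all rational $t$.
\end{prop}

\begin{proof}
\emph{Step 1: A priori bounds.} Let $\Psi(x)=\frac1{1+m}\int_\mcO|x|^{1+m}$. In \eqref{eq:res}, convexity gives
\begin{equation}\label{eq:convex}
(\eta,z-x)\le\Psi(z)-\Psi(x)\qquad\text{for all }z\in L^2(\mcO).
\end{equation}
The choice $z=y$ yields $\Psi(x)+h\|\nabla\eta\|_2^2\le\Psi(y)$. Put $p_h(t)=\E\Psi(X^h_t)$. By \eqref{eq:moment}, $e^{-Ct}p_h(t)$ is nonincreasing. Thus $p_h$ has bounded variation on $[0,T]$, uniformly in $h$, and
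\[
\E\sum_{0<t_i\le T}h\|\nabla\eta_i\|_2^2+\sup_{t\le T}\E\|X^h_t\|_2^2\le C.
\]

\emph{Step 2: Convergence.} Let $D=X^h-X^{h'}$, and perform simultaneous jumps one after the other. By \eqref{eq:convex}, a jump of $X^h$ at $t_i$ changes $\|D\|_{-1}^2$ by at most
\[
2h(\eta_i,X^{h'}-X^h_{t_i})\le2h\big(\Psi(X^{h'})-\Psi(X^h_{t_i})\big),
\]
where $X^{h'}$ has its current value. By the variation bound, the expected sum of these terms up to time $t$ is $2\int_0^t(p_{h'}-p_h)\,ds+O(h)$. The jumps of $X^{h'}$ contribute the same integral with the opposite sign, up to $O(h')$. It\^o's formula between jumps, \eqref{eq:HS} and Gronwall's lemma give $\E\|D_t\|^2_{-1}\le C(h+h')$. Let $X$ be the limit.

\emph{Step 3: Identification.} Set $(\hat X^h,\eta^h)=(X^h_{t_i},\eta_i)$ on $[t_i,t_{i+1})$ for $i\ge1$, and $(0,0)$ on $[0,h)$. We have $\E\|\hat X^h_t-X^h_t\|_2^2\le Ch$ for $t\ge h$. Hence $\hat X^h\to X$ strongly in $L^2([0,T]\times\Omega;H^{-1})$ and weakly in $L^2([0,T]\times\Omega\times\mcO)$. Along a subsequence, $\eta^h\rightharpoonup\eta$ in $L^2([0,T]\times\Omega;H^1_0)$. Passing to the limit in \eqref{eq:scheme} gives the equation, and with it a continuous version of $X$. Finally,
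\[
\E\int_0^T(\eta^h,\hat X^h)\,dt\to\E\int_0^T(\eta,X)\,dt,
\]
so $\eta\in\phi(X)$ by maximal monotonicity. The last claim follows from the Borel--Cantelli lemma.
\end{proof}

\section{Transformation}\label{sec:tr}

In this section $m=0$ and $0\le x_0\in L^\infty(\mcO)$. Set $A_t=\bigcap_{0<t_i\le t}\{\eta_i=1\}$, so that $A_0=\mcO$.

\begin{lem}\label{lem:structure}
We have $0\le\eta_i\le1$ and
\begin{equation}\label{eq:structure}
X^h_t=M_tx_01_{A_t},\qquad-h\Delta\eta_i=M_{t_i}x_01_{A_{t_{i-1}}\setminus A_{t_i}}.
\end{equation}
Consequently, for grid times $s<s'\le t$,
\begin{equation}\label{eq:key}
s'-s\le G\Big(x_0\max_{[s,s']}M\Big)\quad\text{on }A_t.
\end{equation}
Moreover, with $K_t=\max_{s\le t}\|1/M_s\|_\infty$,
\begin{equation}\label{eq:nec}
Gx_0\le K_t(GX^h_t+t)\quad\text{on }\mcO.
\end{equation}
\end{lem}

\begin{proof}
Consider \eqref{eq:res} with $y\ge0$, so that $x\ge0$. On $\{\eta<1\}$ we have $x=0$. On $\{\eta=1\}$ we have $\Delta\eta=0$ a.e., because $\eta\in H^2$, and hence $x=y$. Therefore $x=y1_{\{\eta=1\}}$ and $-h\Delta\eta=y-x\ge0$, which also gives $\eta\ge0$. Induction yields \eqref{eq:structure}.

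The sets $A_{t_{i-1}}\setminus A_{t_i}$ are disjoint, so
\[
\sum_{s<t_i\le s'}h\eta_i\le G\Big(x_0\max_{[s,s']}M\Big).
\]
On $A_t$ the left side equals $s'-s$, which proves \eqref{eq:key}. For \eqref{eq:nec}, apply $G$ to the inequality $x_0\le K_t(X^h_t-\sum_{0<t_i\le t}h\Delta\eta_i)$.
\end{proof}

\section{Finite time extinction}\label{sec:FTE}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The functions $e^{\ve\Delta}x_0$ are bounded and nonnegative, and they converge to $x_0$ in $H^{-1}$. Apply \eqref{eq:nec} to them, and let $h\to0$ and then $\ve\to0$. We obtain $Gx_0\le K_t(GX_t+t)$ almost surely. Since $K_t<\infty$ and $Gx_0$ is unbounded, $X_t\ne0$ almost surely for every $t$. Now use \eqref{eq:abs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
\emph{Step 1: Reduction.} We have $|e^{\ve\Delta}x_0|\le e^{\ve\Delta}\bar x$ and $Ge^{\ve\Delta}\bar x\le a$. The scheme is odd and order preserving, and $\{x\ne0\}$ is open in $H^{-1}$. By \eqref{eq:abs} and Proposition \ref{prop:conv}, it therefore suffices to bound $\P[X^h_t\ne0]$ uniformly in $h$ and in all bounded $x_0\ge0$ with $Gx_0\le a$.

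Fix $t\ge2$ and set
\[
\rho=t^{-1/2},\qquad\Lambda=t^{1+d/2},\qquad r=\rho/\Lambda.
\]
In this proof, balls are intersected with $\mcO$. For an integer $T\le t/2$ let $M^T=\max_{[T,2T]}M$. For $\zeta\in\mcO$ define
\[
E_{T,\zeta}=\Big\{\sup_{B_r(\zeta)}G(x_0M^T)\ge T\Big\}.
\]
Cover $\mcO$ by at most $Cr^{-d}$ balls $B_r(\zeta)$. If $X^h_t\ne0$, then $A_t$ meets one of them. By \eqref{eq:key}, for that $\zeta$ all the events $E_{T,\zeta}$ occur.

\emph{Step 2: One time scale.} We claim that
\begin{equation}\label{eq:one}
\P[E_{T,\zeta}]\le C(1+a)T^{-1}\log t.
\end{equation}
Let $g=M^T\wedge\Lambda$. Cover $\mcO$ by $C\rho^{-d}$ balls of radius $\rho$. Lemma \ref{lem:max} gives $\P[g\not\equiv M^T]\le C/t$. It also gives, for every $\xi\in\mcO$,
\begin{equation}\label{eq:log}
\E\sup_{B_\rho(\xi)}g\le1+\int_1^\Lambda\frac C\lambda\,d\lambda\le C\log t.
\end{equation}
The function $v=G(x_0g1_{\mcO\setminus B_\rho(\zeta)})$ is harmonic in $B_\rho(\zeta)$, vanishes on $\partial\mcO$, and satisfies $0\le v\le a\Lambda$. The interior and boundary gradient estimates for harmonic functions give $|\nabla v|\le Ca\Lambda/\rho$ in $B_{\rho/2}(\zeta)$. Extending $v$ by zero, we find $v\le v(\zeta)+Ca$ on $B_r(\zeta)$. The remaining part of $G(x_0g)$ is at most $a\sup_{B_\rho(\zeta)}g$. Hence
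\[
\sup_{B_r(\zeta)}G(x_0g)\le a\sup_{B_\rho(\zeta)}g+G(x_0g)(\zeta)+Ca.
\]
By \eqref{eq:log}, the right side has expectation at most $Ca\log t$. Markov's inequality proves \eqref{eq:one}.

\emph{Step 3: Many time scales.} Let $\kappa=(1-1/\theta)/3$ and $t\ge(1+a)^\theta$, so that $1+a\le t^{1-3\kappa}$. Consider the times $T=8^j$ in $[t^{1-\kappa},t/2]$. There are at least $\kappa\log_8t-2$ of them. If $t$ exceeds a constant depending only on $\theta,\mcO,f$, then \eqref{eq:one} gives $\P[E_{T,\zeta}]\le t^{-\kappa}$ for each.

The event $E_{T,\zeta}$ is determined by $(\beta_s)_{T\le s\le2T}$. Lemma \ref{lem:dec} and Step 1 yield
\[
\P[X^h_t\ne0]\le Cr^{-d}\,t^{-\kappa(\kappa\log_8t-2)/4}.
\]
Since $r^{-d}$ is a fixed power of $t$, this is at most $e^{-c(\log t)^2}$ for $t\ge C$.
\end{proof}

\section{Optimality of the tail}\label{sec:low}

We work in the setting of Theorem \ref{thm:lower}. A shell on which $M$ is large protects the ball inside it. The proof is the usual nondegeneracy argument for the obstacle problem \cite{C98}.

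\begin{lem}\label{lem:shield}
Let $s<s'$ be grid times, $\varrho\le1$ and $B_\varrho\subseteq A_s$. If
\[
M\ge H:=32d(s'-s)\varrho^{-2}\quad\text{on }[s,s']\times(B_\varrho\setminus B_{\varrho/2}),
\]
then $B_{\varrho/2}\subseteq A_{s'}$.
\end{lem}

\begin{proof}
Let $v=\sum_{s<t_i\le s'}h(1-\eta_i)$, so that $0\le v\le s'-s$. By \eqref{eq:structure}, $v$ is subharmonic, and $\Delta v\ge H$ a.e. on the part of the shell where $v>0$.

Suppose that $v(\zeta)>0$ for some $|\zeta|=3\varrho/4$. Then $v-H|\xi-\zeta|^2/(2d)$ is subharmonic in $\{v>0\}\cap B_{\varrho/4}(\zeta)$, nonpositive on the boundary of this set, and positive at $\zeta$. This is impossible. Thus $v=0$ on $\partial B_{3\varrho/4}$, and hence in $B_{3\varrho/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $\beta=\beta^1$. Fix a power of two $\delta$ with $32d\delta\le e^{-2}$. For $n\ge1$ let
\[
s_0=0,\qquad s_1=\delta,\qquad s_{j+1}=n16^j\ \ (1\le j\le n),\qquad b(u)=n+\sqrt{nu}.
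\]
Consider the event
\[
F=\{\beta\ge-1\text{ on }[0,\delta],\ \ \beta\ge C_1b\text{ on }[\delta,s_{n+1}]\}.
\]
We show that on $F$, for $C_1=C_1(d)$ large and $h\le\delta$, Lemma \ref{lem:shield} applies successively on $[s_j,s_{j+1}]$ with $\varrho=2^{-j}$, for $j=0,\dots,n$.

For $j=0$ this follows from $M\ge e^{-2}$. For $j\ge1$ we have $b\ge n4^{j-1}$ on $[s_j,s_{j+1}]$, and $4^{-j-1}\le f_1\le4^{-j}$ on the shell. Therefore
\[
\log M\ge C_1n/16-n/2\ge\log(32d\,n64^j),
\]
as required. It follows that on $F$ we have $X^h_{s_{n+1}}=M_{s_{n+1}}$ in $B_{2^{-n-1}}$. Letting $h\to0$ gives $\tau_0>n16^n$ on $F$.

Next, consider the symmetric set of paths
\[
S=\{|w|\le1\text{ on }[0,\delta],\ \ |w|\le6b\text{ on }[\delta,s_{n+1}]\}.
\]
Apply Doob's inequality on $[0,\delta]$, on $[0,n]$, and on the $4n$ intervals $[n2^j,n2^{j+1}]$, $0\le j<4n$. This gives
\[
\P[\beta\notin S]\le\delta+\frac{1+8n}{36n}\le\frac12.
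\]
Let $\gamma$ equal $(C_1+6)b$ on $[\delta,s_{n+1}]$ and be linear on $[0,\delta]$, with $\gamma(0)=0$. Then $\{\beta-\gamma\in S\}\subseteq F$ and $\int\dot\gamma^2\le Cn^2$. By the Cameron--Martin formula, the symmetry of $S$ and Jensen's inequality,
\[
\P[F]\ge e^{-\frac12\int\dot\gamma^2}\,\P[\beta\in S]\ge e^{-Cn^2}.
\]
Choose the least $n$ with $n16^n\ge t$.
\end{proof}

\section{Fast diffusion}\label{sec:FDE}

Throughout this section $m\in(0,1)$.

\subsection{Extinction}

We combine the classical $L^p$ extinction estimate with a localized estimate of Herrero--Pierre type \cite{HP85}.

\begin{proof}[Proof of Theorem \ref{thm:FDE}(i)]
By comparison we may assume $x_0\ge0$. Let $p\ge2+d+1/m$. For $0\le\rho\in C^2(\overline\mcO)$ write $\|x\|_{p,\rho}^p=\int\rho|x|^p$. Let $y\ge0$ be bounded, $x=J_hy$ and $u=x^{(p+m-1)/2}$. Testing \eqref{eq:res} with $\rho x^{p-1}$ gives
\begin{equation}\label{eq:lp}
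\|x\|_{p,\rho}^p+ch\int\rho|\nabla u|^2\le\|y\|_{p,\rho}\|x\|_{p,\rho}^{p-1}+Ch\int u^2|\Delta\rho|.
\end{equation}

\emph{Step 1: Small data.} With $\rho=1$, Sobolev's inequality gives $\|x\|_p+ch\|x\|_p^m\le\|y\|_p$. Put $V=\|\cdot\|_p^{1-m}$. Distinguishing the cases $\|y\|_p\le2\|x\|_p$ and $\|y\|_p>2\|x\|_p$, we obtain
\[
V(x)+ch1_{\{V(x)>\delta\}}\le V(y)\qquad\text{for }h\le\delta,
\]
with $c$ independent of $\delta$. By \eqref{eq:moment}, $\E V(M_hy)\le e^{Ch}V(y)$. Iterating and conditioning on $\mcF_t$, we find for every grid time $t$ that
\begin{equation}\label{eq:small}
h\sum_{t<t_i\le t+1}\P[V(X^h_{t_i})>\delta]\le\E\big[1\wedge CV(X^h_t)\big].
\end{equation}

\emph{Step 2: For each such $p$, the variables $\|X^h_{t_i}\|_p$ are tight, uniformly in $h$ and $i$.}

Suppose first that $f$ has no zero. Let $\rho=\zeta^{2p/(1-m)}$, where $\zeta$ is a smooth cutoff on whose support $f$ oscillates by at most $\ve$. H\"older's inequality gives $\int u^2|\Delta\rho|\le C\|x\|_{p,\rho}^{p+m-1}$. Hence \eqref{eq:lp} implies
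\[
\|x\|_{p,\rho}^{1-m}\le\|y\|_{p,\rho}^{1-m}+Ch.
\]
Fix $\xi_0\in\overline\mcO$ in the support of $\zeta$. Since $s:=(1-m)p/(p+m-1)<1$, H\"older's inequality and \eqref{eq:moment} give
\[
\begin{aligned}
\E\|M_hy\|_{p,\rho}^{1-m}&\le\big(\E M_h(\xi_0)^s\big)^{\frac{1-m}s}\big(\E\|yM_h/M_h(\xi_0)\|^p_{p,\rho}\big)^{\frac{1-m}p}\\
&\le e^{-ch+C\ve h}\|y\|_{p,\rho}^{1-m}.
\end{aligned}
\]
For small $\ve$ it follows that $\E\|X^h_{t_i}\|_{p,\rho}^{1-m}\le C$. Finitely many such cutoffs cover $\overline\mcO$, which proves tightness.

Suppose instead that $m>1-2/d$. Then $H^1_0$ embeds compactly in $L^{2/m}$, and $\|x\|_p^p\le\|u\|_{2/m}^2\|x\|_1^{1-m}$. Hence, for any $A,K>0$ and $\|x\|_1\le K$,
\[
A\|x\|_p^p\le\|\nabla u\|_2^2+C_{A,K}\|x\|_p^{p+m-1}.
\]
By \eqref{eq:lp} and Young's inequality, after renaming $A$,
\[
(1+Ah)\|x\|_p\le\|y\|_p+C_{A,K}h.
\]
Since $\E\|M_hy\|_p\le e^{Ch}\|y\|_p$, a large $A$ yields
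\[
\E\Big[\|X^h_{t_i}\|_p\,;\ \max_{j\le i}\|X^h_{t_j}\|_1\le K\Big]\le C_K.
\]
The excluded event has probability at most $\|x_0\|_1/K$, because $\|X^h_{t_i}\|_1$ is a supermartingale.

\emph{Step 3: Conclusion.} Testing \eqref{eq:scheme} with $G1$ gives
\[
h\sum_{i\ge1}\E\int(X^h_{t_i})^m\le(x_0,G1).
\]
Let $\ve>0$. Interpolate $\|x\|_p$ between $\int x^m$ and $\|x\|_{2p}$, and use Step 2 for $2p$. This provides $C_\ve$ such that the right side of \eqref{eq:small} is at most $\ve+C_\ve\E\int(X^h_t)^m$. Summing over $t$ yields
\[
h\sum_{1<t_i\le T}\P[V(X^h_{t_i})>\delta]\le\ve T+C_\ve.
\]
The functional $V$ is lower semicontinuous on $H^{-1}$. Letting $h\to0$ and then $\delta\to0$, Fatou's lemma gives $\int_1^T\P[X_t\ne0]\,dt\le\ve T+C_\ve$. Thus $\P[\tau_0=\infty]\le\ve$.
\end{proof}

\subsection{A tree of cells}

We turn to Theorem \ref{thm:FDE}(ii). Let $x_0\equiv1$, $0\in\mcO$, $d\ge N+2$ and $R=8d$. Write $\xi=(\xi_1,\xi')$, and fix orthonormal vectors $e'_0,\dots,e'_N$ in $\R^{d-1}$.

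Let $v$ range over the finite words in the letters $0,\dots,N$. We write $|v|$ for the length of $v$ and $i(v)$ for its last letter. For a small $r>0$ define
\[
r_v=r8^{-|v|},\qquad y_\emptyset=0,\qquad y_{vi}=y_v+\tfrac58Rr_ve'_i,\qquad D_v=\{r_v\}\times\overline B_{Rr_v}(y_v).
\]
Fix cutoffs $\chi\in C_c^l((\frac12,\frac32))$ and $\psi\in C^l_c(B_{3R})$ with values in $[0,1]$. We require $\chi=1$ on $[\frac34,\frac54]$ and $\psi=1$ on $B_{2R}$, and we take $\chi$ independent of $d$. Put
\[
\chi_v(\xi)=\chi(\xi_1/r_v)\,\psi\big((\xi'-y_v)/r_v\big).
\]
The balls $B_{3Rr_{vi}}(y_{vi})$, $0\le i\le N$, are disjoint and contained in $B_{Rr_v}(y_v)$. Words of different lengths occupy disjoint ranges of $\xi_1$. Hence the $\chi_v$ have disjoint supports. We choose $r$ so small that the closed ball $\overline B_{4Rr}(0)$, which contains all of them, lies in $\mcO$.

With $e_1,\dots,e_N$ the standard basis of $\R^N$, the noise will be
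\begin{equation}\label{eq:f}
f=\sum_v\sigma_v\chi_ve_{i(v)},\qquad0\le\sigma_v\le C8^{-(l+1)|v|},
\end{equation}
where $\sigma_v=0$ if $v$ is empty or ends in $0$. The sum converges in $C^l$.

We measure the height of the solution near $D_v$ by
\[
Z_s(v,\varrho)=\liminf_{h\to0}\ \essinf_{\dist(\xi,D_v)\le\varrho r_v}r_v^2X^h_s(\xi)^{1-m}.
\]
The following lemma is pathwise. Part (a) moves mass from a cell to one of its children, and part (b) describes its amplification there. It is essential that the constants do not depend on $d$. This is why the discs $D_v$ are so wide.

\begin{lem}\label{lem:move}
There are $c_1,c_2,c_3\in(0,1)$ and $\kappa\ge1$, depending only on $m$ and $\chi$, with $c_3\le\frac14$, such that the following holds for all $s\ge0$ and $z>0$.
\begin{enumerate}
\item[(a)] Let $w=vi$ and $Z_s(v,\frac18)\ge z$. Suppose that for each $u\in\{v,w\}$ with $\sigma_u\ne0$,
\[
\sigma_u^2c_1z\le1\qquad\text{and}\qquad\sigma_u|\beta^{i(u)}-\beta_s^{i(u)}|\le1\ \text{ on }[s,s+c_1z].
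\]
Then $Z_{s+c_1z}(w,\frac14)\ge c_2z$.
\item[(b)] Let $Z_s(w,\frac14)\ge z$, and let $\mcE_t$ be the constant value of $M_t/M_s$ on $D_w$. If $s'\ge s$ and $\kappa\int_s^{s'}\mcE_t^{m-1}dt\le z/4$, then $Z_{s'}(w,\frac18)\ge c_3z\mcE_{s'}^{1-m}$.
\end{enumerate}
\end{lem}

\begin{proof}
The scheme is invariant under $X\mapsto\lambda^{2/(1-m)}X(\lambda\,\cdot)$, with $f$ rescaled accordingly. So we may assume $r_v=1$ in (a) and $r_w=1$ in (b).

\emph{Step 1: A subsolution.} Let $D=\{1\}\times\overline B_{R_0}(y)$ with $R_0\ge d$, and let $q=\dist(\cdot,D)^2$. Then $q\in C^{1,1}$ and $|\nabla q|^2=4q$. On $\{q\le1\}$ we have $\Delta q\le4+2(d-2)/R_0\le6$. For $b\in[\frac1{64},1]$ and $g=(1-q/b)^+$ it follows that
\[
|\nabla g|\le16,\qquad\Delta(g^2)\ge(8-20g)/b\qquad\text{a.e. on }\{g>0\}.
\]
Let $\mcE$ be a positive $C^2$ function with $|\nabla\log\mcE|,|\Delta\log\mcE|\le\Gamma$ on $\{g>0\}$. On this set,
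\begin{equation}\label{eq:sub}
\Delta(\mcE^mg^2)\ge\mcE^m(8-Cg)\ge\mcE^m(4-\kappa g^{2/m})
\end{equation}
for some $\kappa=\kappa(m,\Gamma)\ge64/m$.

Let $t'_1<t'_2<\cdots$ be the grid times after $s$, and put $\mcE_j=M_{t'_j}/M_s$. Take $z_j>0$ nonincreasing and $b_j\in[\frac1{64},1]$ nondecreasing, and set
\[
\alpha_j=z_j^{1/(1-m)},\qquad g_j=(1-q/b_j)^+,\qquad U_j=\alpha_jg_j^{2/m}.
\]
Suppose that on $\{g_j>0\}$ the function $\mcE_j$ obeys the bounds above, and
\begin{equation}\label{eq:cond}
z_{j-1}-z_j\ge\kappa h\mcE_j^{m-1},\qquad\kappa z_j(b_j-b_{j-1})\le h\mcE_j^{m-1},\qquad\alpha_{j-1}\le2\alpha_j.
\end{equation}
By convexity, $\alpha_{j-1}-\alpha_j\ge\alpha_j^m(z_{j-1}-z_j)$. Also $0\le g_j-g_{j-1}\le64(b_j-b_{j-1})$. Therefore, on $\{g_j>0\}$,
\[
\begin{aligned}
U_j-U_{j-1}&\le\alpha_j^m\Big(-(z_{j-1}-z_j)g_j^{2/m}+\tfrac{256}mz_j(b_j-b_{j-1})\Big)\\
&\le h\alpha_j^m\mcE_j^{m-1}(4-\kappa g_j^{2/m}).
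\end{aligned}
\]
Together with \eqref{eq:sub} this gives
\[
\mcE_jU_j-h\Delta\big((\mcE_jU_j)^m\big)\le\mcE_jU_{j-1}.
\]
The same holds a.e. on $\{g_j=0\}$, since $(\mcE_jU_j)^m\in W^{2,\infty}$. As $J_h$ preserves order, induction shows that $X^h_s\ge U_0$ implies
\begin{equation}\label{eq:comp}
X^h_t\ge(M_t/M_s)U_j\qquad\text{for }t'_j\le t<t'_{j+1}.
\end{equation}

\emph{Step 2: Proof of (a).} Take $D=\{1\}\times\overline B_{R/8}(y_w)\subseteq D_v$. On $\{q\le(\frac{31}{32})^2\}$ only the terms $v$ and $w$ of \eqref{eq:f} can be nonzero, and there $\chi_v=\chi(\xi_1)$ and $\chi_w=\chi(8\xi_1)$. By the hypothesis of (a), $\log(M_t/M_s)$ and its first two derivatives are bounded on this set by a constant $\Gamma=\Gamma(\chi)$. This choice of $\Gamma$ fixes $\kappa$. Let
\[
z(t)=\frac z2-\kappa e^\Gamma t,\qquad b(t)=\frac1{64}+\kappa^{-2}e^{-2\Gamma}\log\frac{z(0)}{z(t)}.
\]
Define $c_1$ by $b(c_1z)=(\frac{15}{16})^2$. Then $c_1$ and $z(c_1z)/z$ belong to $(0,1)$ and depend only on $m$ and $\chi$.

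For small $h$, the values $z_j=z(jh)$ and $b_j=b(jh)$ satisfy \eqref{eq:cond} for all $t_j'\le s+c_1z$, and $X^h_s\ge U_0$. Every point within $r_w/4=\frac1{32}$ of $D_w$ is within $\frac{29}{32}<\frac{15}{16}$ of $D$. Thus \eqref{eq:comp} gives (a).

\emph{Step 3: Proof of (b).} Take $D=D_w$, $b_j=\frac1{16}$ and $z_j=z/2-\kappa h\sum_{1\le j'\le j}\mcE_{j'}^{m-1}$. The $\mcE_j$ are constant in space on $\{q\le\frac1{16}\}$. For small $h$, \eqref{eq:cond} holds and $z_j\ge z/4-o(1)$ up to time $s'$. Since $g_j\ge\frac34$ on $\{q\le\frac1{64}\}$, \eqref{eq:comp} gives (b) with $c_3=\frac14(\frac34)^{2(1-m)/m}$.
\end{proof}

\subsection{Survival}

\begin{proof}[Proof of Theorem \ref{thm:FDE}(ii)]
Let $\lambda=c_2c_3$. Let $L\ge8^{2l+2}$ and $K>0$ be constants to be chosen. Assign time scales to words by
\[
T_\emptyset=r^2,\qquad T_{v0}=\lambda T_v,\qquad T_{vi}=LT_v\ \ (i\ge1),
\]
and put $S_v=\log(T_v/T_\emptyset)-(2l+2)|v|\log8$. Set $\sigma_v=T_v^{-1/2}$ if $v$ ends in a nonzero letter and $S_v\ge-K$. Set $\sigma_v=0$ otherwise. Then \eqref{eq:f} holds.

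\emph{Step 1: A random path in the tree.} We define a sequence of cycles in terms of $\beta$ alone. Each cycle starts at a stopping time $s$, from a word $v$ that is empty or ends in $0$. The first starts at $s=0$ from $v=\emptyset$. Put
\[
\sigma=(LT_v)^{-1/2},\qquad s_1=s+c_1T_v,\qquad s_2=s_1+\frac{c_2T_v}{4\kappa}.
\]
For $1\le i\le N$ let $\mcE^i_t=\exp(\sigma(\beta^i_t-\beta^i_{s_1})-\frac12\sigma^2(t-s_1))$. Call $i$ \emph{successful} if
\[
\sup_{[s,s_1]}\sigma|\beta^i-\beta^i_s|\le1,\qquad\kappa\int_{s_1}^{s_2}(\mcE^i_t)^{m-1}dt\le\frac{c_2T_v}4,\qquad\lambda(\mcE^i_{s_2})^{1-m}\ge L.
\]
By scaling and the strong Markov property, given $\mcF_s$ the indices are successful independently, each with a probability $p=p(m,\chi,L)$. We have $p>0$, because Wiener measure has full support.

If no index is successful, the cycle ends at time $s_2$ with the word $v0$.

Otherwise let $i$ be the least successful index, and put $w=vi$. Define $\vartheta\in(0,1]$ by letting $s_2+c_1\vartheta T_w$ be the minimum of $s_2+c_1T_w$ and the first time after $s_2$ at which $\sigma|\beta^i-\beta^i_{s_2}|=1$. Let $J=\lceil\log_4(1/\vartheta)\rceil$. The cycle ends at the stopping time
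\[
s_2+c_1\vartheta T_w(1+c_2+\dots+c_2^J),
\]
with the word $w$ followed by $J+1$ zeros.

\emph{Step 2: Choice of $L$, $N$ and $K$.} Since $\sigma^2T_w=1$, the conditional law of $\vartheta$ given $\mcF_{s_2}$ is that of $1\wedge(\tau/c_1)$, where $\tau$ is the exit time of a standard Brownian motion from $(-1,1)$. In particular, the mean $\bar J$ of $J$ is finite and does not depend on $L$ or $N$.

The values of $S_v$ at the starts of the cycles form a random walk with independent, identically distributed increments. Let $\mu=(2l+2)\log8-\log\lambda$. The increment is $-\mu$ if no index is successful, and at least $\log L-(J+2)\mu$ otherwise.

Choose $L$ with $\log L>(\bar J+3)\mu$, and then $N$ with $(1-p)^N\le\frac12$. These choices depend only on $m$ and $l$. The walk now has positive drift, so it tends to $+\infty$ almost surely. Hence $T_v\to\infty$, and the cycle times tend to infinity. Finally, choose $K$ such that the event $F$ that the walk stays above $-K$ has probability at least $1-\ve$.

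\emph{Step 3: The solution follows the path.} We claim that on $F$ we have $Z_s(v,\frac18)\ge T_v$ at the start of every cycle. This is true for the first cycle, since $x_0\equiv1$. Assume it for a given cycle. Note that $\sigma_v=0$, and that $\sigma_{vi}=\sigma$ for $i\ge1$ because $S_{vi}\ge S_v\ge-K$.

If no index is successful, Lemma \ref{lem:move}(a) gives $Z_{s_1}(v0,\frac14)\ge c_2T_v$. Part (b), with $\mcE\equiv1$, then gives $Z_{s_2}(v0,\frac18)\ge\lambda T_v=T_{v0}$.

Otherwise, (a) and (b) applied to $w=vi$ give
\[
Z_{s_2}(w,\tfrac18)\ge\lambda T_v(\mcE^i_{s_2})^{1-m}\ge T_w.
\]
By the definition of $\vartheta$, part (a) applies from $w$ to $w0$ with $z=\vartheta T_w$. Apply it $J$ more times along the letter $0$, where the cells carry no noise. At the end of the cycle we have
\[
Z\ge c_2^{J+1}\vartheta T_w\ge\lambda^{J+1}T_w,
\]
since $c_2/\lambda\ge4$. The right side is the time scale of the final word, which proves the claim.

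In each cycle, (b) also gives $Z_t(u,\frac18)>0$ for all $t\in[s_1,s_2]$, where $u=v0$ or $u=w$. Taking $t$ rational, Proposition \ref{prop:conv} shows that $X_t\ne0$. Almost surely on $F$ there are arbitrarily large such $t$, so $\tau_0=\infty$ by \eqref{eq:abs}.
\end{proof}

\begin{rem}\label{rem:H}
Choose $\chi$ and $\psi$ to vanish exactly to order $l+1$ at the boundaries of their supports. The cells with $|v|=n$ have total volume at most $C8^{-n}$, and their nonzero $\sigma_v$ are at least $cL^{-n/2}$. For small $\gamma>0$ we therefore have
\[
|\{0<|f|\le\ve\}|\le C\sum_n8^{-n}(\ve L^{n/2})^\gamma\le C\ve^\gamma.
\]
By the criterion in \cite[Section 4]{G15}, this $f$ satisfies (H).
\end{rem}

\appendix

\section{Two Gaussian estimates}

\begin{lem}\label{lem:max}
There is $C=C(\mcO,f)$ such that for all $t\ge1$, $\zeta\in\mcO$ and $\lambda>0$,
\[
\P\Big[\sup_{s\le t}\ \sup_{B_{1/\sqrt t}(\zeta)\cap\mcO}M_s>\lambda\Big]\le\frac C\lambda.
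\]
\end{lem}

\begin{proof}
Let $B=B_{1/\sqrt t}(\zeta)\cap\mcO$ and $g=f-f(\zeta)$. Changing the measure by the density $M_t(\zeta)$ gives
\[
\E\sup_BM_t=\E\sup_B\exp\big(g\cdot\beta_t-\tfrac t2|g|^2\big)\le\E\exp\big(\sup_Bg\cdot\beta_t\big).
\]
Rescale $B$ into the unit ball. The centered Gaussian field $g\cdot\beta_t$ then vanishes at the origin, and it is Lipschitz in $L^2(\Omega)$ with a constant independent of $t$ and $\zeta$. Dudley's entropy bound and the Borell--TIS inequality \cite[Theorems 1.3.3 and 2.1.1]{AT07} bound the last expectation by a constant. Now apply Doob's inequality to the continuous submartingale $\sup_BM_s$.
\end{proof}

The next lemma is a one dimensional form of the checkerboard estimate of Guerra, Rosen and Simon \cite{GRS75}. We deduce it from Nelson's theorem \cite{N73}. If $U,U'$ are independent with the standard Gaussian law $\gamma$ on $\R^{\mathbb N}$, and $\varrho^2\le\frac13$, that theorem states that
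\[
P_\varrho g(U)=\E\big[g(\varrho U+\sqrt{1-\varrho^2}\,U')\,\big|\,U\big]
\]
defines a contraction $P_\varrho$ from $L^2(\gamma)$ to $L^4(\gamma)$.

\begin{lem}\label{lem:dec}
Let $T_j=8^j$, and let $E_j\in\sigma(\beta_s:T_j\le s\le2T_j)$ for $0\le j\le n$. Then
\[
\P\Big[\bigcap_jE_j\Big]\le\prod_j\P[E_j]^{1/4}.
\]
\end{lem}

\begin{proof}
Let $U_j=\beta_{T_j}/\sqrt{T_j}$ and $V_j=\beta_{2T_j}/\sqrt{2T_j}$. Both have law $\gamma$. By the Markov property, $\P[E_j\cap\dots\cap E_n|\mcF_{T_j}]=g_j(U_j)$ for some function $g_j$. Put $g_{n+1}=1$. We have $U_{j+1}=\frac12V_j+\frac{\sqrt3}2U'$, where $U'$ has law $\gamma$ and is independent of $\mcF_{2T_j}$. Therefore
\[
g_j(U_j)=\E\big[1_{E_j}\,P_{1/2}g_{j+1}(V_j)\,\big|\,\mcF_{T_j}\big].
\]
The inequalities of Jensen, H\"older and Nelson give
\[
\|g_j\|_{L^2(\gamma)}\le\P[E_j]^{1/4}\|g_{j+1}\|_{L^2(\gamma)}.
\]
Iterate, and use $\P[\bigcap_jE_j]\le\|g_0\|_{L^2(\gamma)}$.
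\end{proof}

\end{document}
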